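# A short proof of the classification of SL(n) and translation invariant valuations on convex functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colesanti, Ludwig and Mussnig classified the non-negative, continuous, SL(n) and translation invariant valuations on coercive convex functions. We give a short proof that uses no earlier result on valuations. Cutting one edge of a simplex leads to Cauchy's functional equation, and the integral in the classification appears as a limit of Riemann sums. The same argument classifies the real-valued valuations.

## 1. Introduction

Let $n\ge2$, and let $\mathcal C$ be the set of convex, lower semicontinuous functions $u:\mathbb R^n\to(-\infty,+\infty]$ such that $u\not\equiv+\infty$ and $u(x)\to+\infty$ as $|x|\to\infty$. The sublevel sets $\{u\le t\}$ are compact, so $\min u$ is attained. Write $\operatorname{dom}u=\{u<+\infty\}$.

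Convergence $u_k\to u$ in $\mathcal C$ means epi-convergence. That is, for every $x\in\mathbb R^n$:

- **(E1)** $\liminf u_k(x_k)\ge u(x)$ for every sequence $x_k\to x$;
- **(E2)** $u_k(x_k)\to u(x)$ for some sequence $x_k\to x$, called a *recovery sequence*.

A map $Z:\mathcal C\to\mathbb R$ is a *valuation* if
$$Z(u\vee v)+Z(u\wedge v)=Z(u)+Z(v)$$
whenever $u$, $v$, their maximum $u\vee v$ and their minimum $u\wedge v$ lie in $\mathcal C$. It is *continuous* if $u_k\to u$ implies $Z(u_k)\to Z(u)$. We call it *invariant* if it is SL(n) and translation invariant, that is, if $Z(u\circ\phi)=Z(u)$ for every affine map $\phi$ of determinant $1$.

**Theorem A** (Colesanti, Ludwig and Mussnig [2]). *A map $Z:\mathcal C\to[0,\infty)$ is a continuous invariant valuation if and only if there are continuous functions $\zeta_0,\zeta:\mathbb R\to[0,\infty)$ with $\int_0^\infty t^{n-1}\zeta(t)\,dt<\infty$ such that*
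$$Z(u)=\zeta_0(\min u)+\int_{\operatorname{dom}u}\zeta(u(x))\,dx\qquad\text{for all }u\in\mathcal C.$$

### Previous work

The simplest earlier proof of the full theorem that I know is the original one. It starts from the classification of continuous SL(n) invariant valuations on polytopes containing the origin [5]. An induction over the facets of unbounded epigraphs reduces the problem to functions whose epigraphs are cones. A second induction shows that a "cone growth function" is $n$ times differentiable, with $n$-th derivative proportional to $\zeta$. A further dissection shows that the growth function vanishes at infinity, and a third induction yields the moment condition [2, Lemmas 17–24]. The preparatory lemmas use the Legendre transform, Wijsman's theorem and Moreau–Yosida approximation.

Mussnig later classified the non-negative continuous invariant valuations on finite coercive functions [6] and on finite super-coercive functions [7], where a third term appears. Using the lemmas of [2], he also classified the real-valued ones on $\mathcal C$ that satisfy $Z(u+t)=e^{-qt}Z(u)$ for some $q$ [8]. The lecture notes [4] prove a special case of the classification.

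### What is new

The main contribution is the proof of Theorem A in Sections 2–4. It rests on one observation. After $\zeta_0(\min u)$ is subtracted, the value of $Z$ on an affine function on a simplex is *linear in the volume of the simplex* when the vertex values are fixed. This replaces the polytope classification, the cone functions and the three inductions just described. The moment condition follows at the end by putting $u(x)=|x|$. In the converse direction, one inclusion between sublevel sets replaces the Legendre transform and the subgradient estimates of [2].

The proof also allows us to drop non-negativity. It was shown in [2] that a real-valued continuous invariant valuation is determined by two functions $\zeta_0,\zeta$. The next theorem, which I have not found in the literature, says exactly which pairs occur.

**Theorem B.** *A map $Z:\mathcal C\to\mathbb R$ is a continuous invariant valuation if and only if there are continuous functions $\zeta_0,\zeta:\mathbb R\to\mathbb R$ such that $\int_0^T t^{n-1}\zeta(t)\,dt$ has a finite limit as $T\to\infty$ and*
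$$Z(u)=\zeta_0(\min u)+\lim_{T\to\infty}\int_{\{u\le T\}}\zeta(u(x))\,dx\qquad\text{for all }u\in\mathcal C.$$

Several ingredients are known. Cauchy's equation is the classical tool for characterizing the volume of polytopes; see [5]. Testing a valuation on affine functions restricted to polytopes is an idea used in [3], where it is justified by a Groemer-type extension theorem. Lemma 1 below is standard [9, Chapter 7]. Lemma 2 is in [2] and relies on an observation from [1]. We prove both lemmas.

Apart from basic integration theory, the proof of Theorem A uses only the following facts.

- A convex function is continuous, and has a supporting affine function, at each interior point of its domain.
- The boundary of a convex set has measure zero, and a convex set with empty interior lies in a hyperplane.
- A polytope can be dissected into simplices of arbitrarily small diameter.
- A continuous additive function on $(0,\infty)$ is linear.

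Throughout, polytopes and simplices are convex and $n$-dimensional. A *dissection* of a polytope expresses it as a finite union of polytopes with disjoint interiors. We write $f|K$ for the function equal to $f$ on $K$ and to $+\infty$ elsewhere.

## 2. Two preliminary lemmas

**Lemma 1.** *Let $u_k\to u$ in $\mathcal C$.*

*(a) For each $T\in\mathbb R$, there is a ball containing $\{u_k\le T\}$ for all large $k$.*

*(b) $\min u_k\to\min u$.*

*(c) $u_k(x)\to u(x)$ for almost every $x$.*

*Proof.* Let $z_k\to z$ be a recovery sequence for a minimizer $z$ of $u$.

(a) We may assume $T>\min u$. Take an open ball $B\supset\{u\le T\}$. For large $k$, the convex set $\{u_k\le T\}$ contains the point $z_k\in B$, so it either lies in $B$ or contains a point $y_k\in\partial B$. If the latter happened infinitely often, a limit point $y\in\partial B$ of the $y_k$ would satisfy $u(y)\le T$ by (E1), a contradiction.

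(b) We have $\limsup\,\min u_k\le\lim u_k(z_k)=\min u$. Hence, by (a), the minimizers of the $u_k$ are bounded. Applying (E1) along convergent subsequences of minimizers gives $\liminf\,\min u_k\ge\min u$.

(c) By (E1), $\liminf u_k(x)\ge u(x)$ for all $x$. This settles the case $x\notin\operatorname{dom}u$. Let $x\in\operatorname{int}\operatorname{dom}u$ and $T>u(x)$. Choose a simplex with $x$ in its interior and $u<T$ at its vertices. For large $k$, recovery sequences for the vertices span a simplex that contains $x$ and has $u_k<T$ at its vertices. Thus $u_k(x)<T$, and it follows that $u_k(x)\to u(x)$. The remaining points lie in the boundary of $\operatorname{dom}u$. ∎

**Lemma 2.** *If $\zeta_0:\mathbb R\to\mathbb R$ is continuous, then $u\mapsto\zeta_0(\min u)$ is a continuous invariant valuation.*

*Proof.* Invariance is clear, and continuity follows from Lemma 1(b). Let $u,v,u\wedge v\in\mathcal C$, with $\min u\le\min v=t$. Then $\min(u\wedge v)=\min u$. The non-empty closed sets $\{u\le t\}$ and $\{v\le t\}$ have convex, hence connected, union. So they intersect, and $\min(u\vee v)=\min v$. ∎

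## 3. Every valuation has the stated form

Let $Z:\mathcal C\to\mathbb R$ be a continuous invariant valuation. Its sign plays no role in Steps 1–5.

Let $\delta_t\in\mathcal C$ equal $t$ at the origin and $+\infty$ elsewhere, and put
$$\zeta_0(t)=Z(\delta_t),\qquad W(u)=Z(u)-\zeta_0(\min u).$$
The function $\zeta_0$ is continuous. By Lemma 2, $W$ is a continuous invariant valuation, and $W(\delta_t)=0$.

### Step 1. If $\operatorname{dom}u$ has empty interior, then $W(u)=0$.

Translate so that $0$ is a minimizer of $u$. Then $\operatorname{dom}u$ lies in a linear hyperplane $H$. Let $\phi_k\in \mathrm{SL}(n)$ be multiplication by $k$ on $H$ and by $k^{1-n}$ on $H^\perp$. Then $u(\phi_kx)=u(kx)$ for all $x$, since both sides are $+\infty$ off $H$.

These functions have minimum $u(0)$ at the origin, and $u(kx_k)\to+\infty$ whenever $x_k\to x\ne0$. So $u\circ\phi_k\to\delta_{u(0)}$, and $W(u)=W(u\circ\phi_k)\to0$.

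### Step 2. $W$ is additive over dissections.

Let $f:\mathbb R^n\to\mathbb R$ be convex and let $P_1,\dots,P_m$ dissect a polytope $P$. We claim that
$$W(f|P)=\sum_{i=1}^m W(f|P_i).\tag{1}$$

If a hyperplane $H$ cuts a polytope $Q$ into polytopes $Q^+$ and $Q^-$, then $f|Q^+$ and $f|Q^-$ have minimum $f|Q$ and maximum $f|(Q\cap H)$. By Step 1,
$$W(f|Q)=W(f|Q^+)+W(f|Q^-).$$
Now cut $P$, and each $P_i$, successively by all the facet hyperplanes of $P_1,\dots,P_m$. Both sides of (1) become $\sum_C W(f|C)$, where $C$ runs over the closed $n$-dimensional cells of this hyperplane arrangement that lie in $P$.

### Step 3. On affine functions on simplices, $W$ is linear in the volume.

Let $S$ be a simplex of volume $V$. Order its vertices $p_0,\dots,p_n$ positively, so that
$$\det(p_1-p_0,\dots,p_n-p_0)=n!\,V.$$
For $\mathbf t=(t_0,\dots,t_n)\in\mathbb R^{n+1}$, let $\ell$ be the affine function with $\ell(p_i)=t_i$. Two positively ordered simplices of equal volume are related, vertex by vertex, by an affine map of determinant $1$. Hence
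$$W(\ell|S)=F(V,\mathbf t)$$
for a function $F$ on $(0,\infty)\times\mathbb R^{n+1}$.

The function $\ell|S\in\mathcal C$ depends continuously on the $p_i$ and $t_i$. Indeed, barycentric coordinates depend continuously on the point and the vertices, which gives (E1), and keeping them fixed gives (E2). So $F$ is continuous. We claim that
$$F(V,\mathbf t)=V\,F(1,\mathbf t).\tag{2}$$

Fix $i\ne j$ and $0<\lambda<1$. At the point $q=(1-\lambda)p_i+\lambda p_j$, the function $\ell$ has the value $s=(1-\lambda)t_i+\lambda t_j$. Replacing $p_j$ by $q$, or $p_i$ by $q$, gives two positively ordered simplices that dissect $S$. Their volumes are $\lambda V$ and $(1-\lambda)V$. By (1),
$$F(V,\mathbf t)=F(\lambda V,\mathbf t')+F((1-\lambda)V,\mathbf t''),\tag{3}$$
where $\mathbf t'$ is $\mathbf t$ with $t_j$ replaced by $s$, and $\mathbf t''$ is $\mathbf t$ with $t_i$ replaced by $s$.

*Suppose $\mathbf t$ has two equal entries $t_i=t_j$.* Then $\mathbf t'=\mathbf t''=\mathbf t$ for every $\lambda$. So (3) says that $F(\cdot,\mathbf t)$ is additive, and it is therefore linear.

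*Suppose all entries of $\mathbf t$ are distinct.* Since $n\ge2$, there are three entries $t_i<t_h<t_j$. Choose $\lambda$, independently of $V$, so that $s=t_h$. Then $\mathbf t'$ and $\mathbf t''$ each have two equal entries. By the first case, the right side of (3) is linear in $V$.

This proves (2). Define the continuous function
$$\zeta(t)=F(1,(t,\dots,t)).$$

### Step 4. Riemann sums.

Let $f$ be a maximum of finitely many affine functions, and let $P$ be a polytope. Dissect $P$ into simplices $S$ of diameter at most $\varepsilon$, on each of which $f$ is affine. Let $p_0^S,\dots,p_n^S$ be the positively ordered vertices of $S$. By (1) and (2),
$$W(f|P)=\sum_S\operatorname{vol}(S)\,F\big(1,(f(p^S_0),\dots,f(p^S_n))\big).$$
The function $(x_0,\dots,x_n)\mapsto F(1,(f(x_0),\dots,f(x_n)))$ is uniformly continuous on $P^{n+1}$, and it equals $\zeta(f(x))$ at $(x,\dots,x)$. Letting $\varepsilon\to0$ gives $W(f|P)=\int_P\zeta(f(x))\,dx$.

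Now let $u\in\mathcal C$ and $P\subset\operatorname{int}\operatorname{dom}u$. By compactness, $u$ is the uniform limit on $P$ of functions $f_k$, each a maximum of finitely many supporting affine functions of $u$. Then $f_k|P\to u|P$, so
$$W(u|P)=\int_P\zeta(u(x))\,dx.\tag{4}$$

### Step 5. Exhausting the domain.

Let $u\in\mathcal C$ with $D=\operatorname{int}\operatorname{dom}u\ne\emptyset$. Choose polytopes $P_1\subset P_2\subset\cdots$ with union $D$, for example convex hulls of initial segments of a dense sequence in $D$. We claim that $u|P_k\to u$.

Condition (E1) holds because $u|P_k\ge u$ and $u$ is lower semicontinuous. It implies (E2) at points outside $\operatorname{dom}u$. For $x\in\operatorname{dom}u$, fix $y\in P_1$ and let $x_k$ be the point of $P_k\cap[y,x]$ nearest to $x$. Since $[y,x)\subset D$, we have $x_k\to x$. Convexity gives $\limsup u(x_k)\le u(x)$, which together with (E1) proves (E2).

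By (4), therefore,
$$W(u)=\lim_{k\to\infty}\int_{P_k}\zeta(u(x))\,dx.\tag{5}$$

### Conclusion when $Z\ge0$

Clearly $\zeta_0\ge0$. Evaluating $Z$ on the constant $t$ restricted to a simplex of volume $V$ gives $\zeta_0(t)+V\zeta(t)\ge0$ for all $V>0$. Hence $\zeta\ge0$. By (5) and monotone convergence,
$$W(u)=\int_{\operatorname{dom}u}\zeta(u(x))\,dx.$$
By Step 1, this also holds when $\operatorname{dom}u$ has empty interior. Finally, taking $u(x)=|x|$ gives
$$n\kappa_n\int_0^\infty t^{n-1}\zeta(t)\,dt=W(u)<\infty,$$
where $\kappa_n$ is the volume of the unit ball. This proves the "only if" part of Theorem A. ∎

## 4. The stated functionals are continuous valuations

**Lemma 3.** *Let $v\in\mathcal C$, $a\ge0$ and $M\ge 0$ satisfy*
$$\min v\le a,\qquad\operatorname{vol}\{v\le a+1\}\le M.\tag{6}$$
*Then $\operatorname{vol}\{s<v\le t\}\le M(t^n-s^n)$ whenever $a+1\le s<t$.*

*Proof.* Translate so that $v(0)\le a$. For $a<s<t$, convexity gives
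$$\frac{s-a}{t-a}\,\{v\le t\}\subset\{v\le s\}.$$
So $q(t)=\operatorname{vol}\{v\le t\}/(t-a)^n$ is non-increasing on $(a,\infty)$, and $q(a+1)\le M$. For $a+1\le s<t$, it follows that
$$\operatorname{vol}\{s<v\le t\}\le q(s)\big((t-a)^n-(s-a)^n\big)\le M(t^n-s^n).\qquad∎$$

For continuous $\zeta:\mathbb R\to\mathbb R$ and $T\in\mathbb R$, put
$$J_T(u)=\int_{\{u\le T\}}\zeta(u(x))\,dx.$$
This is finite and invariant. It is a valuation because, at each point, $u\vee v$ and $u\wedge v$ take the same two values as $u$ and $v$.

**Lemma 4.** *Suppose that, for all $a,M\ge0$, $J_T(v)$ converges to a finite limit $J(v)$ as $T\to\infty$, uniformly over the $v\in\mathcal C$ satisfying (6). Then $J$ is a continuous invariant valuation on $\mathcal C$.*

*Proof.* Every $v\in\mathcal C$ satisfies (6) for some $a$ and $M$. So $J$ is defined on $\mathcal C$, and it is an invariant valuation because each $J_T$ is.

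Let $u_k\to u$. By Lemma 1(a) and (b), $u$ and all $u_k$ with $k$ large satisfy (6) with the same $a$ and $M$. By the uniform convergence, it suffices to show that $J_T(u_k)\to J_T(u)$ for each $T>a+1$.

The set $\{u=T\}$ has measure zero by Lemma 3. So the integrands, extended by zero to $\mathbb R^n$, converge almost everywhere by Lemma 1(c). For large $k$, they vanish outside a fixed ball by Lemma 1(a), and they are uniformly bounded by Lemma 1(b). Dominated convergence completes the proof. ∎

Now let $\zeta_0$ and $\zeta$ be as in Theorem A, and let $v$ satisfy (6). Lemma 3 says that, on $(a+1,\infty)$, the image of Lebesgue measure under $v$ is at most $nMt^{n-1}\,dt$. Thus, for $T\ge a+1$,
$$0\le\int_{\operatorname{dom}v}\zeta(v(x))\,dx-J_T(v)\le nM\int_T^\infty t^{n-1}\zeta(t)\,dt.$$
The right side does not depend on $v$ and tends to $0$ as $T\to\infty$. Lemmas 2 and 4 now give the "if" part, and Theorem A is proved. ∎

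## 5. Real-valued valuations: proof of Theorem B

**Necessity.** Steps 1–5 provide $\zeta_0$, $\zeta$ and $W$. Let $u\in\mathcal C$ and $T\ge\min u$. The function $u^T=u|\{u\le T\}$ is bounded on its compact domain. So (5) and dominated convergence give $W(u^T)=J_T(u)$. If the domain has empty interior, this follows from Step 1 instead.

As $T\to\infty$ we have $u^T\to u$: condition (E1) holds since $u^T\ge u$, and constant sequences give (E2). Therefore $W(u)=\lim_{T\to\infty}J_T(u)$. Taking $u(x)=|x|$ shows that $\int_0^Tt^{n-1}\zeta(t)\,dt$ has a finite limit.

**Sufficiency.** By Lemma 2, it is enough to verify the hypothesis of Lemma 4. Here we use the Brunn–Minkowski inequality [10, Theorem 7.1.1]: $\operatorname{vol}^{1/n}$ is concave under Minkowski combinations of non-empty compact convex sets.

Let $v$ satisfy (6), and put $r(t)=(\operatorname{vol}\{v\le t\})^{1/n}$ for $t\ge a$. This function is non-decreasing. It is concave because
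$$(1-\lambda)\{v\le s\}+\lambda\{v\le t\}\subset\{v\le(1-\lambda)s+\lambda t\}\qquad(0\le\lambda\le1).$$
Hence $r^n$ is locally Lipschitz on $(a,\infty)$. Its derivative is almost everywhere $(t-a)^{n-1}g(t)$, where
$$g(t)=n\left(\frac{r(t)}{t-a}\right)^{n-1}r'_+(t)$$
and $r'_+$ is the right derivative. By concavity and $r(a)\ge0$, both $r(t)/(t-a)$ and $r'_+(t)$ are non-increasing, and
$$0\le r'_+(t)\le\frac{r(t)}{t-a}\le M^{1/n}\qquad\text{for }t\ge a+1.$$
So $g$ is non-increasing on $[a+1,\infty)$, with $0\le g\le nM$ there.

For $a+1\le T<T'$, the second mean value theorem for integrals gives
$$|J_{T'}(v)-J_T(v)|=\left|\int_T^{T'}g(t)(t-a)^{n-1}\zeta(t)\,dt\right|\le nM\sup_{R\ge T}\left|\int_T^R(t-a)^{n-1}\zeta(t)\,dt\right|.$$
The factor $(1-a/t)^{n-1}$ is monotone and bounded on $[a+1,\infty)$. By Abel's test, the improper integral $\int_{a+1}^\infty(t-a)^{n-1}\zeta(t)\,dt$ therefore converges. So the right side, which does not depend on $v$, tends to $0$ as $T\to\infty$, and Lemma 4 applies. ∎

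**Remark.** The function $\zeta(t)=(1+|t|)^{-n}\sin t$ satisfies the condition of Theorem B, but $\int_0^\infty t^{n-1}|\zeta(t)|\,dt=\infty$. Since $\zeta$ is determined by $Z$ and depends linearly on it, the resulting valuation is not a difference of two valuations from Theorem A.
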